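\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\smallskip\noindent\textit{\textbf{Proof:}}\quad}
\newcommand{\Proofof}[1]{\smallskip\noindent\textit{\textbf{Proof of #1:}}\quad}
\newcommand{\QED}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{Online Row Sampling Without Concentration Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tall $n\times d$ matrix $\bv A$ can be spectrally approximated by a few of its own rows, even if each row must be accepted or rejected on arrival. Cohen, Musco and Pachocki proved that it is enough to sample each row by its ridge leverage score against the rows accepted so far. This gives multiplicative error $\epsilon$ and additive error $\delta$ with $\Oh(d\log d\log(\epsilon\norm{\bv A}_2^2/\delta)/\epsilon^2)$ rows.

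The sample determines its own future probabilities, and earlier analyses treat this feedback as an obstacle. They apply a matrix Freedman inequality to a stopped martingale, and then use further tail bounds to count the rows.

We give a short proof, for the same algorithm with the same constants, that puts the feedback to use. Every accepted row multiplies a determinant by at least a fixed factor, so the rows can be counted deterministically. Accuracy follows from a calculus inequality for the trace of a matrix power under a rank-one update. The only probabilistic tool is Markov's inequality. With one more derivative, the method also handles adaptively chosen rows.
\end{abstract}

\section{Introduction}

\subsection{Background}

A spectral approximation of $\bv A\in\mathbb R^{n\times d}$ is a matrix $\tilde{\bv A}$, preferably with few rows, whose quadratic form is close to that of $\bv A$. With multiplicative error $\epsilon$ and additive error $\delta$, the requirement is
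\begin{equation}\label{eq:goal}
(1-\epsilon)\bv A^T\bv A-\delta\bv I\preceq\tilde{\bv A}^T\tilde{\bv A}\preceq(1+\epsilon)\bv A^T\bv A+\delta\bv I .
\end{equation}
If all of $\bv A$ is available, independent sampling by leverage scores achieves this with $\Oh(d\log d/\epsilon^2)$ rescaled rows, even for $\delta=0$ \cite{SS11}. The barrier method needs only $\Oh(d/\epsilon^2)$ rows \cite{BSS12}.

\subsection{Analyses of Online Row Sampling}

Cohen, Musco and Pachocki \cite{CMP16} introduced the online problem, where rows arrive in sequence and every decision is final. Their algorithm \textsc{Online-Sample} stores only its sample and scores each new row against it. Their main sampling theorem \cite[Theorem 2.3]{CMP16} says that the output is small and satisfies \eqref{eq:goal} with high probability.

Their proof has two halves. For accuracy, they stop the process when the error first reaches $\epsilon$, show that until then the computed scores dominate the true ones, and bound the increments and the quadratic variation of the error. They then invoke the matrix Freedman inequality \cite{Tro11}, which rests on Lieb's concavity theorem. For size, they build a second, exponential supermartingale that compares the sum of the computed scores with a log-determinant. A scalar tail bound, left implicit, converts this sum into a number of rows.

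Later work uses similar tools. The resparsification framework of \cite{KPPS17} relies on the matrix Freedman inequality, and \cite{WY23} adapts the exponential supermartingale to Lewis weights. Most recently, Goranci, Kyng, Probst Gutenberg, Zhao and Z\"ocklein \cite{GKPZZ26} showed that online leverage score sampling tolerates adaptively chosen rows.\footnote{They also report an independent proof of robustness, posted on GitHub, which we have not examined.} They derive a Freedman inequality with a changing normalization from Lieb's theorem and apply it to a stopped process. Their row count combines the scalar Freedman inequality with a bound on the sum of the exact online scores. It needs every prefix to be well approximated, and they oversample by $\log n$ rather than $\log d$.

\subsection{Our Results}

We reprove \cite[Theorem 2.3]{CMP16} for the unmodified algorithm, with failure probability at most $1/d$ and no dependence on $n$ (Theorem \ref{thm:main}). The whole proof is in Section \ref{sec:analysis}. It needs no matrix or scalar concentration inequality, no theorem of Lieb or Golden--Thompson type, and no stopping time. It never compares the computed scores with the true ones, and it never sums either kind of score.

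Section \ref{sec:adaptive}, which is not needed for the main theorem, applies the same rank-one inequality to adaptive streams. This gives a ridge counterpart of the result of \cite{GKPZZ26}. We do not revisit the other algorithms of \cite{CMP16} or its lower bound.

Our ingredients have precedents. The log-determinant is the potential that \cite{CMP16} uses to sum scores. Counting events by the growth of a determinant is familiar from linear bandits \cite{APS11}, and a related count bounds the deterministic coresets of \cite{WY22}. We observe that rescaling makes such a count apply directly to the random sample. Our accuracy proof is a replacement argument in the style of Lindeberg. Its closest relative is the analysis of a different algorithm, \textsc{Online-BSS}, in \cite[Section 4]{CMP16}, which follows the inverse of a matrix built from both sampled and unread rows. Traces of powers serve as sparsification potentials in \cite{BSS12,ALO15,LS15}. Finally, our bound on products of moments is a rank-one analogue of a standard step in proofs of the matrix Khintchine inequality (see \cite{Tro16}). What we add is Lemma \ref{lem:step} and the hybrid in Lemma \ref{lem:moments}, for which the algorithm's own probabilities are large enough after \emph{every} history.

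\section{Overview}

Let $\bv a_1,\dots,\bv a_n\in\mathbb R^d$ be the rows of $\bv A$, written as columns, with $d\ge2$. Logarithms are natural, and $\tr\bv X^q$ means $\tr(\bv X^q)$. Figure \ref{fig:alg} gives the algorithm. In it, $\bv M_i=\tilde{\bv A}_i^T\tilde{\bv A}_i+\lambda\bv I$, where $\tilde{\bv A}_i$ is the sample after $i$ steps, so $\bv M_i$ need not be stored separately. In \cite{CMP16} the probability is written as $\min(c\tilde l_i,1)$ with $\tilde l_i=\min((1+\epsilon)\bv a_i^T\bv M_{i-1}^{-1}\bv a_i,1)$. Since $c\ge1$, this equals our $p_i$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$\textsc{Online-Sample}(\bv A,\epsilon,\delta)$, for $\epsilon\in(0,1)$ and $\delta>0$.
\begin{enumerate}
\item Put $\lambda:=\delta/\epsilon$, $c:=8\log d/\epsilon^2$ and $K:=(1+\epsilon)c$. Start with $\tilde{\bv A}$ empty and $\bv M_0:=\lambda\bv I$.
\item When $\bv a_i$ arrives:
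\begin{enumerate}
\item Compute $p_i:=\min(K\,\bv a_i^T\bv M_{i-1}^{-1}\bv a_i,\,1)$.
\item With probability $p_i$, append $\bv a_i/\sqrt{p_i}$ to $\tilde{\bv A}$ and put $\bv M_i:=\bv M_{i-1}+\bv a_i\bv a_i^T/p_i$.\\ Otherwise put $\bv M_i:=\bv M_{i-1}$.
\end{enumerate}
\item Output $\tilde{\bv A}$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm of Cohen, Musco and Pachocki}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:main}
For every $\bv A$, with probability at least $1-1/d$, the output of \textsc{Online-Sample} satisfies \eqref{eq:goal} and has at most
\[
\frac{18\,d\log d}{\epsilon^2}\,\log\left(2+\frac{2\epsilon\norm{\bv A}_2^2}{\delta}\right)
\]
rows.
\end{theorem}

This is the bound $\Oh(d\log d\log(\epsilon\norm{\bv A}_2^2/\delta)/\epsilon^2)$ of \cite{CMP16}, in which the last logarithm is understood to be at least a constant.

Both claims come from one fact. When $0<p_i<1$, the rescaled row $\bv v=\bv a_i/\sqrt{p_i}$ satisfies
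\[
\bv v^T\bv M_{i-1}^{-1}\bv v=1/K,
\]
whether or not the sample is accurate. So an accepted row is large enough to multiply the determinant by $1+1/K$, and this limits the number of rows. It is also small enough that the trace of a $q$-th power responds to it almost linearly when $|q|\ll K$. As measured by that trace, sampling a row is then no worse than keeping it with a deterministic weight close to $1$. For a nonzero integer $q$, the weight is
\begin{equation}\label{eq:rho}
\rho=\rho_q:=\int_0^1e^{\theta s}\,ds,\qquad\text{where }\theta:=\frac{q-1}{K}.
\end{equation}
Note that $\rho\ge1$ if $q>0$ and $\rho\le1$ if $q<0$, so $\rho^q\ge1$ in both cases. We replace the random weights by $\rho$ one at a time. A positive $q$ then controls the largest eigenvalue, and a negative $q$ controls the smallest.

\section{Analysis of the Sampling Scheme}\label{sec:analysis}

The three lemmas in this section hold for any $K>0$. We count the rows first.

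\begin{lemma}\label{lem:count}
In every run, $\tilde{\bv A}$ has at most $(K+1)\log\det(\bv M_n/\lambda)$ rows.
\end{lemma}
\Proof
A rejected row leaves $\det\bv M_i$ unchanged. For an accepted row, the rank-one determinant formula and $p_i\le K\bv a_i^T\bv M_{i-1}^{-1}\bv a_i$ give
\[
\frac{\det\bv M_i}{\det\bv M_{i-1}}=1+\frac{\bv a_i^T\bv M_{i-1}^{-1}\bv a_i}{p_i}\ge1+\frac1K\ge e^{1/(K+1)}.
\]
Multiply over the accepted rows and take logarithms.
\QED

Next we compare one random weight with the weight $\rho$.

\begin{lemma}\label{lem:step}
Let $\bv W\succ0$, let $\bv a\neq0$, and let $1\ge p\ge\min(K\bv a^T\bv W^{-1}\bv a,1)$. For every nonzero integer $q$,
\[
p\tr(\bv W+\bv a\bv a^T/p)^q+(1-p)\tr\bv W^q\le\tr(\bv W+\rho\,\bv a\bv a^T)^q .
\]
\end{lemma}
\Proof
For $t\ge0$ and integers $j$, put
\[
f(t):=\tr(\bv W+t\bv a\bv a^T)^q,\qquad m_j(t):=\bv a^T(\bv W+t\bv a\bv a^T)^j\bv a>0 .
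\]
Then $f'=qm_k$, where $k:=q-1$. If $p=1$, the claim is $f(1)\le f(\rho)$. This holds because either $f$ is increasing and $\rho\ge1$, or $f$ is decreasing and $\rho\le1$.

Suppose $p<1$, so that $m_{-1}(t)\le m_{-1}(0)\le p/K$. The product rule, together with $(\bv X^{-1})'=-\bv X^{-1}\bv X'\bv X^{-1}$, gives
\[
m_k'=\sum_{j=0}^{k-1}m_jm_{k-1-j}\quad(k\ge0),\qquad\quad m_k'=-\sum_{j=k}^{-1}m_jm_{k-1-j}\quad(k<0).
\]
In each of these $|k|$ products, the two indices lie between $-1$ and $k$ and add up to $k-1$. The sequence $(m_j)$ is log-convex, since $m_j^2\le m_{j-1}m_{j+1}$ by Cauchy--Schwarz. Each product is therefore at most $m_{-1}m_k\le(p/K)m_k$. Thus $(\log m_k)'$ lies between $0$ and $\theta p$, and $m_k(t)/m_k(0)$ lies between $1$ and $e^{\theta pt}$. Multiplying by $f'(0)=qm_k(0)$ gives, for either sign of $q$,
\[
f'(0)\le f'(t)\le e^{\theta pt}f'(0).
\]
Integrate the right inequality over $[0,1/p]$ and the left one over $[0,\rho]$:
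\[
p\big(f(1/p)-f(0)\big)\le\rho f'(0)\le f(\rho)-f(0).
\]
Adding $f(0)$ gives the claim.
\QED

Applying this once per row bounds all integer moments of the output, relative to $\bv B:=\bv A^T\bv A+\lambda\bv I$.

\begin{lemma}\label{lem:moments}
Let $\bv S:=\bv B^{-1/2}\bv M_n\bv B^{-1/2}$. For every nonzero integer $q$, we have $\E\tr\bv S^q\le d\rho^q$.
\end{lemma}
\Proof
Zero rows have no effect, so assume there are none. Give each unread row the weight $\rho$:
\[
\bv Z_i:=\bv B^{-1/2}\Big(\bv M_i+\rho\sum_{j>i}\bv a_j\bv a_j^T\Big)\bv B^{-1/2}.
\]
Condition on the first $i-1$ decisions, and put $\bv a:=\bv B^{-1/2}\bv a_i$ and $\bv W:=\bv Z_{i-1}-\rho\,\bv a\bv a^T$. Then $\bv Z_i$ equals $\bv W+\bv a\bv a^T/p_i$ with probability $p_i$, and $\bv W$ otherwise. Also $\bv W\succeq\bv B^{-1/2}\bv M_{i-1}\bv B^{-1/2}\succ0$, so $\bv a^T\bv W^{-1}\bv a\le\bv a_i^T\bv M_{i-1}^{-1}\bv a_i$. Lemma \ref{lem:step} thus applies with $p=p_i$, and shows that the conditional expectation of $\tr\bv Z_i^q$ is at most $\tr\bv Z_{i-1}^q$. Hence
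\[
\E\tr\bv S^q=\E\tr\bv Z_n^q\le\tr\bv Z_0^q\le d\rho^q,
\]
because the eigenvalues of $\bv Z_0=\bv B^{-1/2}(\lambda\bv I+\rho\bv A^T\bv A)\bv B^{-1/2}$ lie between $1$ and $\rho$.
\QED

It remains to choose $q$.

\Proofof{Theorem \ref{thm:main}}
By convexity of the exponential, $e^{\theta/2}\le\rho\le(1+e^\theta)/2$. Let $r:=\lceil K\log(1+\epsilon)\rceil$ and $s:=\lceil\epsilon c\rceil$.
For $q=r$ we have $e^\theta\le1+\epsilon$, so $\rho_r\le1+\epsilon/2$. For $q=-s$ we have $\theta\ge-\epsilon$, since $s+1\le\epsilon c+8\log d=\epsilon K$, so $\rho_{-s}\ge e^{-\epsilon/2}$. Using $r\ge K\epsilon\log2$, $s\ge\epsilon c$ and $d\ge2$, we get
\begin{equation}\label{eq:tails}
\Big(\frac{\rho_r}{1+\epsilon}\Big)^{r}+\Big(\frac{\rho_{-s}}{1-\epsilon}\Big)^{-s}
\le e^{-r\epsilon/(2+2\epsilon)}+e^{-s\epsilon/2}
\le d^{-4\log2}+d^{-4}\le d^{-2}.
\end{equation}
If $\bv S\succ0$ has an eigenvalue outside $[1-\epsilon,1+\epsilon]$, then $\tr\bv S^r>(1+\epsilon)^r$ or $\tr\bv S^{-s}>(1-\epsilon)^{-s}$. By Markov's inequality, Lemma \ref{lem:moments} and \eqref{eq:tails}, this has probability at most $d\cdot d^{-2}=1/d$. Outside this event,
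\[
(1-\epsilon)\bv B\preceq\bv M_n\preceq(1+\epsilon)\bv B,
\]
which is \eqref{eq:goal} with $\lambda\bv I$ added throughout, as $\epsilon\lambda=\delta$. In particular $\bv M_n/\lambda\preceq(2+2\norm{\bv A}_2^2/\lambda)\bv I$. Lemma \ref{lem:count} and $K+1\le18\log d/\epsilon^2$ now give the bound on the number of rows.
\QED

\section{Adaptive Streams}\label{sec:adaptive}

Now let an adversary choose $\bv a_i$ after seeing the first $i-1$ decisions. The hybrid $\bv Z_i$ is no longer available, because it involves unread rows. Following \cite{GKPZZ26}, we normalize by the current prefix and pay an additive cost whenever the normalization changes. Their cost is $d$ per row. Ours telescopes to a log-determinant.

\begin{theorem}\label{thm:adaptive}
Suppose that the $n$ rows are chosen adaptively, subject to $\norm{\bv A}_2^2\le U$ for a known $U$. Let $L:=d+d\log(1+\epsilon U/\delta)$, and run \textsc{Online-Sample} with $c:=8\log L/\epsilon^2$. With probability at least $1-1/L$, every prefix $\bv A_i$ and its sample $\tilde{\bv A}_i$ satisfy \eqref{eq:goal}, and at most $18\,d\log L\,\log(2+2\epsilon U/\delta)/\epsilon^2$ rows are accepted.
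\end{theorem}
\Proof
By conditioning on its coins, we may take the adversary to be deterministic. Fix a nonzero integer $q$, and let $\bv B_i:=\bv A_i^T\bv A_i+\lambda\bv I$ and $\Phi_i:=\tr(\bv B_i^{-1}\bv M_i)^q$. Condition on the first $i-1$ decisions, which determine $\bv a_i$. For $t\in[0,1]$ put
\[
\bv C_t:=\bv B_{i-1}+t\,\bv a_i\bv a_i^T,\qquad\bv N_t:=\bv M_{i-1}+\rho t\,\bv a_i\bv a_i^T,\qquad g(t):=\tr(\bv C_t^{-1}\bv N_t)^q .
\]
Then $g(0)=\Phi_{i-1}$, and the conditional expectation of $\Phi_i$ is at most $g(1)$. The latter is trivial if $\bv a_i=0$. Otherwise it is Lemma \ref{lem:step} with $\bv W=\bv B_i^{-1/2}\bv M_{i-1}\bv B_i^{-1/2}$ and $\bv a=\bv B_i^{-1/2}\bv a_i$.

Write $\bv u:=\bv C_t^{-1/2}\bv a_i$ and $\bv X:=\bv C_t^{-1/2}\bv N_t\bv C_t^{-1/2}$. Since $(\bv C_t^{-1}\bv N_t)'=\bv C_t^{-1}\bv a_i\bv a_i^T(\rho\bv I-\bv C_t^{-1}\bv N_t)$,
\[
g'(t)=q\,\bv u^T\bv X^{q-1}(\rho\bv I-\bv X)\bv u\le\rho^q\,\bv u^T\bv u=\rho^q\,(\log\det\bv C_t)' .
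\]
The inequality holds because $x^q$ is convex on $x>0$, so that $qx^{q-1}(\rho-x)\le\rho^q-x^q\le\rho^q$. Integrating over $[0,1]$ shows that
\[
\Psi_i:=\Phi_i+\rho^q\big(d\log(U+\lambda)-\log\det\bv B_i\big)
\]
is a supermartingale. It satisfies $\Psi_i\ge\Phi_i>0$ and $\Psi_0\le\rho^qL$.

Ville's inequality says that a nonnegative supermartingale started at $\Psi_0$ ever reaches $x>0$ with probability at most $\Psi_0/x$. Use it in place of Markov's inequality in the proof of Theorem \ref{thm:main}. With the new value of $c$, the bound \eqref{eq:tails} holds with $L$ in place of $d$. So, except with probability $L\cdot L^{-2}$, we have $(1-\epsilon)\bv B_i\preceq\bv M_i\preceq(1+\epsilon)\bv B_i$ for all $i$. Lemma \ref{lem:count} counts the rows as before.
\QED

The theorem of \cite{GKPZZ26} has no additive error and needs no bound $U$, so Theorem \ref{thm:adaptive} does not subsume it. On the other hand, the oversampling factor $\log L$ does not depend on $n$. A doubly logarithmic dependence on the range of the input was obtained earlier for scalar streams in \cite{KS25}.

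\section{Future Work}

Lemma \ref{lem:count} relies on accepted rows never being discarded. It would be interesting to find an equally short argument for algorithms that resample their stored rows, such as those of \cite{KPPS17}. Another question is whether the method extends to online Lewis weight sampling \cite{WY23}, where the objective is no longer a quadratic form.

\end{document}
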